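# Photon rings and quasinormal modes of horizonless black bounces

Claude

*Autonomous unpublished manuscript*

## Abstract

We establish the eikonal correspondence between quasinormal modes and light propagation for horizonless black bounces whose potentials have several barriers. Away from two threshold frequencies, one quantization condition gives all axial modes of bounded damping. It fixes their lifetimes with a relative error that is uniform from the exponentially trapped regime to above the barrier. We prove that this condition is determined by the strong-deflection expansions on the two sides of the critical curve, together with the time lag between inner and outer images. Conversely, the spectrum returns the logarithmic coefficient of these expansions, the difference of their regular parts, and the lag. Near the photon-sphere frequency, four numbers read from the rings suffice, and the black-hole frequencies are absent from the spectrum. When the throat is the highest point of the potential, the deflection angle has a square-root cusp at the edge of the shadow. This cusp fixes a further family of modes, with damping proportional to $\ell^{1/3}$. The results cover the symmetric bounce and the unbounded asymmetric one, which are isometric.

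## I. INTRODUCTION

Strong-field tests of general relativity rely on the ringdown of merger remnants [1] and on horizon-scale images [2]. For a static black hole the two are linked. At large $L=\ell+\frac12$, the quasinormal modes (QNMs) are [3]

$$w\simeq L/b_c-i\left(n+\tfrac12\right)\lambda, \tag{1}$$

where $b_c$ is the critical impact parameter and $\lambda$ is the Lyapunov exponent of the photon sphere. Both constants can be obtained from strong lensing [4, 5].

Black bounces [6] replace the central singularity by a sphere of minimal area, and can be supported by anisotropic fluids [7]. Santos, Lessa, Maluf and Olmo [8] found numerically that the horizonless ones can produce both echoes and additional photon rings. They recovered Eq. (1) in the presence of a horizon, and left open whether any correspondence survives when there are several barriers. The same obstruction is noted for brane-world wormholes in Ref. [9].

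Much is known about each side separately. Deeply trapped modes follow from the Bohr–Sommerfeld and Gamow formulas [10, 11], which can be inverted for the potential [12]. Near a barrier top, quantization conditions containing a Gamma function have long been used in molecular physics [13]. Guo, Wang, Wu and Yang [14] derived one formally for black holes with several photon spheres, and found damping of order $1/\ln\ell$. Such barrier-top resonances were treated rigorously for smooth potentials in Refs. [15, 16]. On the optical side, Shaikh *et al.* [18] extended Bozza's leading strong-deflection term [17] to images inside the critical curve. To our knowledge, the multi-barrier spectrum has not been expressed through lensing data.

In this work we obtain that expression and its converse. The Gamma-function structure and the logarithmic damping belong to Refs. [13–16]. Our main contribution is the identification of the whole quantization condition with optical quantities, Eqs. (24), (29) and (31). We also prove that the condition misses no mode, and that a single lifetime formula, Eq. (26), holds across the trapped and barrier-top regimes. These proofs allow for the thin shell at the throat, where methods based on a smooth minimum [11] do not apply.

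Section II describes the geometries. Section III analyzes the wave equation, and Sec. IV the light rays. Section V derives the spectrum and the correspondence, and Sec. VI concludes.

## II. BOUNCE MODELS

The solutions of Refs. [7, 8] have the form

$$ds^2=-f\,dt^2+\frac{(d\Sigma/dr)^2}{f}dr^2+\Sigma^2d\Omega^2,\qquad f=1-\frac{2M}{\Sigma}+\frac{\rho_0}{(2\omega-1)\Sigma^{2\omega}}, \tag{2}$$

where $\Sigma(r)$ has a minimum $a>0$. We take $M>0$, $\rho_0\ge0$ and $\omega>1/2$. There is no horizon when $f>0$ for all $\Sigma\ge a$, which we assume.

### A. Model I: Symmetric Black Bounce

Here $\Sigma=\sqrt{a^2+r^2}$. With the tortoise coordinate $x$ measured from the throat,

$$ds^2=f(-dt^2+dx^2)+\Sigma^2d\Omega^2,\qquad d\Sigma/dx=\operatorname{sgn}(x)f. \tag{3}$$

The kink of $\Sigma$ at $x=0$ is the thin shell identified in Ref. [19]. The shadow potential $U=f/\Sigma^2$ satisfies

$$\frac{dU}{d\Sigma}=-\frac{2h}{\Sigma^4},\qquad h=\Sigma-3M+\frac{(1+\omega)\rho_0}{2\omega-1}\Sigma^{1-2\omega}. \tag{4}$$

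Since $h$ is convex, it has at most two zeros. Call the largest one $\Sigma_+$. Minimizing $h$ shows that $U$ has a nondegenerate maximum at some $x_+>0$ exactly when

$$(1+\omega)\rho_0<\left[3M\left(1-\tfrac1{2\omega}\right)\right]^{2\omega},\qquad a<\Sigma_+. \tag{5}$$

We then say that the bounce has a cavity. On $[0,x_+]$ the potential either increases, or decreases and then increases. The full line therefore carries two or three barriers. We define

$$b_0=U(0)^{-1/2},\qquad b_c=U(x_+)^{-1/2},\qquad b_m=\Big(\min_{[0,x_+]}U\Big)^{-1/2}, \tag{6}$$

and $\lambda^2=-U''(x_+)/2U(x_+)$. Without a cavity, $U$ decreases for all $x>0$.

### B. Model II: Asymmetric Black Bounce

Here $\Sigma+l_0+r_0$ is a positive multiple of $e^{-\alpha^2\chi}$, where $\chi=\mathrm{Ei}(-l_0/r)+(r_0/l_0)e^{-l_0/r}$ and $r,r_0>0$. Since $d\chi/dr=e^{-l_0/r}(r_0-r)/r^2$, the function $\Sigma$ is monotonic on each side of $r_0$. For $l_0<0$ it diverges both as $r\to0$ and as $r\to\infty$. Using $\Sigma$ as the coordinate on each side gives Eq. (3) again, with $a=\Sigma(r_0)$.

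The unbounded Model II is thus isometric to Model I. The horizonless example of Ref. [8] has $\omega=1$ and $\rho_0=1.2M^2$, and it lacks a cavity because Eq. (5) requires $\rho_0<9M^2/8$. We do not treat the bounded case $l_0>0$.

## III. AXIAL GRAVITATIONAL PERTURBATIONS

We adopt the axial master equation of Ref. [8]. In the coordinate $x$ its potential is $(\ell-1)(\ell+2)U+\Sigma(1/\Sigma)''$. The kink contributes $-2\kappa\delta(x)$, with $\kappa=f(a)/a$. For time dependence $e^{-iwt}$ we obtain, on $x\ge0$,

$$\Psi''+(w^2p^2-V_0)\Psi=0,\qquad p^2=1-b^2U,\qquad b=L/w, \tag{7}$$

$$\Psi(0)=0\ \ \text{(antisymmetric)},\qquad \Psi'(0)=-\kappa\Psi(0)\ \ \text{(symmetric)}. \tag{8}$$

The function $V_0=\Sigma(1/\Sigma)''-\frac94U$ is independent of $\ell$. Both $U$ and $V_0$ are analytic on $[0,\infty)$. At large $x$ they extend to a sector around the real axis, where they are $O(|x|^{-2})$.

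Let $\Psi_{\rm reg}$ satisfy Eq. (8), and let $\Psi_{\rm out}$ behave as $e^{iwx}$ along a ray of small positive slope. A QNM is a frequency at which the two are proportional. For $\operatorname{Re}w>0$, self-adjointness and flux conservation force $\operatorname{Im}w<0$.

Until Sec. V C we assume that there is a cavity and that $b_0\neq b_c$. We fix any $C>0$ and any compact interval $I\subset(0,\infty)$ containing neither $1/b_0$ nor $1/b_m$, and work in the strip

$$\operatorname{Re}w/L\in I,\qquad |\operatorname{Im}w|\le C. \tag{9}$$

There $\operatorname{Im}b=O(1/L)$. All estimates are uniform in the strip as $L\to\infty$, and we write $\varepsilon=L^{-1}\ln L$.

We use two standard facts [20].

**(a)** Consider a path without turning points on which $\operatorname{Im}\int wp\,dx$ is monotonic up to a bounded error. The solution recessive at one end has a uniform WKB expansion to all orders. Its logarithmic derivative is asymptotic to the unique formal solution of the Riccati equation that starts with $\pm iwp$. On a bounded, classically allowed real interval, both signs are admissible.

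**(b)** The Airy connection formulas at a simple turning point hold with relative error $O(1/L)$.

### A. Normal form at the photon sphere

For $b_c<b<b_m$, let $x_1<x_+<x_2$ be the zeros of $p$ next to $x_+$. The inner end of the cavity, $x_0$, is the throat if $b<b_0$ and the innermost zero of $p$ if $b>b_0$. We define the cavity and barrier actions

$$J(b)=\int_{x_0}^{x_1}p\,dx,\qquad N(b)=-\frac1\pi\int_{x_1}^{x_2}|p|\,dx. \tag{10}$$

For $(x,b)$ near $(x_+,b_c)$ there are holomorphic functions $\zeta(x,b)$ and $N(b)$ with

$$p^2=\zeta'^2(\zeta^2+2N). \tag{11}$$

To prove this, let $\mathcal W$ be the Banach algebra of Taylor series about $x_+$ that converge absolutely on a small disc. At $b=b_c$ a solution is $N=0$ and $\zeta=\zeta_0$, where $\zeta_0^2=2\int_{x_+}^xp\,dx$ and $\zeta_0'>0$. Here $p$ is the branch that is holomorphic at $x_+$.

On functions with $\zeta'\in\mathcal W$, the map $(\zeta,N)\mapsto\zeta'^2(\zeta^2+2N)$ has at this point the differential

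$$(\delta\zeta,\delta N)\mapsto2\zeta_0\zeta_0'(\zeta_0\,\delta\zeta)'+2\zeta_0'^2\,\delta N.$$

It has a bounded inverse. The value at $x_+$ fixes $\delta N$. One then finds $\delta\zeta$ by dividing the remainder by $2\zeta_0\zeta_0'$, integrating from $x_+$, and dividing by $\zeta_0$. By the inverse function theorem, every $g\in\mathcal W$ near $p^2(\cdot,b_c)$ has a locally unique representation (11). The pair $(\zeta[g],N[g])$ is holomorphic in $g$ and real for real $g$.

Integrating Eq. (11) across the barrier shows that this $N$ agrees with Eq. (10). Expanding at $x_+$ gives $N(b_c)=0$ and $N'(b_c)=-1/(\lambda b_c)$.

For either sign of $N$, with $\zeta_t=\sqrt{\max(-2N,0)}$,

$$\int_{\zeta_t}^Z\sqrt{\zeta^2+2N}\,d\zeta=F(Z,N)-\tfrac12\left(N\ln|N|-N\right), \tag{12}$$

$$F(Z,N)=\tfrac12Z\sqrt{Z^2+2N}+N\ln\frac{Z+\sqrt{Z^2+2N}}{\sqrt2}-\frac N2 .$$

For $Z>0$, the function $F$ is holomorphic near $N=0$. Fix points $x_L<x_+<x_R$ inside the disc and set

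$$S(b)=\int_{x_0}^{x_L}p\,dx+F\big(-\zeta(x_L,b),N\big). \tag{13}$$

This function is holomorphic near $b_c$. For $b>b_c$ it equals $J+\frac12(N\ln|N|-N)$, and we use this identity to define $S$ up to $b_m$.

### B. Round-trip factor

For $b_c-\delta<\operatorname{Re}b<b_m$, with $\delta$ small, put $\nu=wN(b)$, $G=2wS(b)+\nu\ln w$, and

$$\mathcal R(w)=\frac{\Gamma(\frac12-i\nu)}{\sqrt{2\pi}}\,e^{-\pi\nu/2}\,e^{i(G-2\pi\mu)}. \tag{14}$$

If $\operatorname{Re}b>b_0$ we take $\mu=\frac12$. If $\operatorname{Re}b<b_0$ we take $\mu=\frac34$ for antisymmetric modes and $\mu=\frac14$ for symmetric ones.

We compare $\mathcal R$ with an exact quantity. At the point $x_L$ of the cavity, let $q=wp$ and $a_\pm=\frac12(q^{1/2}\Psi\mp iq^{-1/2}\Psi')$, and define

$$\mathcal R_{\rm ex}=\frac{a_-[\Psi_{\rm out}]}{a_+[\Psi_{\rm out}]}\,\frac{a_+[\Psi_{\rm reg}]}{a_-[\Psi_{\rm reg}]}. \tag{15}$$

The QNMs are exactly the solutions of $\mathcal R_{\rm ex}=1$. We now prove that

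$$\mathcal R_{\rm ex}=\mathcal R\,[1+O(\varepsilon)] \tag{16}$$

wherever either function is bounded above and away from zero, and that for real $w$

$$1-|\mathcal R_{\rm ex}|^2=\frac{1+O(\varepsilon)}{1+e^{-2\pi\nu}}. \tag{17}$$

*Inner solution.* By (a) and (b),

$$(a_+,a_-)[\Psi_{\rm reg}]\propto\big(e^{i(\sigma-\vartheta)},e^{-i(\sigma-\vartheta)}\big)+O(1/L),\qquad\sigma=w\int_{x_0}^{x_L}p\,dx. \tag{18}$$

The phase $\vartheta=\pi(\mu-\frac14)$ is $\pi/4$ at a turning point, $\pi/2$ for the Dirichlet condition and $0$ for the Robin condition. Both entries are of order one, and $\kappa$ enters only the error.

*Outgoing solution for $|\operatorname{Re}b-b_c|\le\delta$.* We use a comparison equation [21], carried to high order. Starting from $g_0=p^2$, iterate

$$g_{j+1}=p^2-w^{-2}\left(V_0+\tfrac12\{\zeta[g_j],x\}\right),$$

where the braces denote the Schwarzian derivative. Shrink the disc slightly at each step, keeping $x_L$ and $x_R$ inside. Cauchy's estimates give $g_{j+1}-g_j=O(L^{-2j-2})$.

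After $m$ steps we have $\tilde\zeta=\zeta[g_m]=\zeta+O(L^{-2})$ and $\tilde\nu=wN[g_m]=\nu+O(1/L)$. If $W_{zz}+(z^2+2\tilde\nu)W=0$, then $\tilde\zeta'^{-1/2}W(\sqrt w\,\tilde\zeta)$ solves Eq. (7) with the potential changed by $O(L^{-2m})$.

In terms of parabolic cylinder functions, take

$$W_\pm(z)=2^{1/4}e^{\mp i\pi/8}e^{-\pi\tilde\nu/4}D_{-1/2\pm i\tilde\nu}\big(\sqrt2\,e^{\mp i\pi/4}z\big).$$

These are recessive in the directions $e^{\pm i\pi/4}$. At $z=\sqrt w\,\tilde\zeta(x_R)$ and at $z=-\sqrt w\,\tilde\zeta(x_L)$ we have $|z|^2\asymp L$, and $|2\tilde\nu|\le|z|^2/4$ if $\delta$ is small. Hence (a) gives

$$W_\pm=(z^2+2\tilde\nu)^{-1/4}e^{\pm iF(z,\tilde\nu)}[1+O(1/L)]$$

at these points, and the corresponding formula for the derivatives. The connection formula for $D_p$ [22] reads

$$W_+(-z)=\frac{\sqrt{2\pi}\,e^{-\pi\tilde\nu/2}}{\Gamma(\frac12-i\tilde\nu)}W_-(z)-ie^{-\pi\tilde\nu}W_+(z). \tag{19}$$

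The model solution $w^{-1/4}\tilde\zeta'^{-1/2}W_+(\sqrt w\,\tilde\zeta)$ therefore has

$$(a_+,a_-)=\left(\frac{\sqrt{2\pi}\,e^{-\pi\nu/2}}{\Gamma(\frac12-i\nu)}e^{-iF_L},\ -ie^{-\pi\nu}e^{iF_L}\right), \tag{20}$$

up to $O(\varepsilon)$ times the norm of this vector. Here $F_L=F(-\sqrt w\,\zeta(x_L),\nu)$. Replacing $\tilde\nu$ by $\nu$ is harmless even near the zeros of $1/\Gamma$, because the second entry dominates there.

*Error control.* Normalize $\Psi_{\rm out}$ to equal the model solution at $x_R$. By (a), their logarithmic derivatives there follow the same Riccati series, so they differ by $O(L^{-2m})$.

To carry this error to $x_L$, let $E=\operatorname{Re}w^2/L^2$, $k^2=L^2|E-U|+L$ and $\mathcal N^2=k^2|\Psi|^2+|\Psi'|^2$. For any solution of the true or the model equation, differentiation gives

$$\frac{|\mathcal N'|}{\mathcal N}\le\frac{|k'|}{k}+L\sqrt{\max(U-E,0)}+O\!\left(\frac Lk\right). \tag{21}$$

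The first and third terms integrate to $O(\ln L)$, since $U$ has a single nondegenerate maximum on $[x_L,x_R]$. The integral of the second is $K=\pi\max(-\operatorname{Re}\nu,0)+O(1)$.

Duhamel's formula now bounds the error at $x_L$ by $L^{C_1-2m}e^K\mathcal N(x_R)$. By Eq. (20), Stirling's formula and $\operatorname{Im}F=O(\ln L)$, the model solution itself has $\mathcal N(x_L)\ge L^{-C_2}e^K\mathcal N(x_R)$. The exponents $C_1$ and $C_2$ depend on $C$ but not on $m$. We choose $2m>C_1+C_2+1$, and then choose $\delta$. Equation (20) then holds for $\Psi_{\rm out}$.

The scaling $F(\sqrt wZ,wN)=wF(Z,N)+\frac12\nu\ln w$ gives $2\sigma+2F_L=G$. Equations (18) and (20) thus yield Eq. (16).

For real $w$, the solution $\Psi_{\rm reg}$ is real, so the second factor in Eq. (15) has modulus one. Moreover, $|a_+|^2-|a_-|^2$ is exactly the conserved flux, which for $\Psi_{\rm out}$ is $1+O(1/L)$. Since $|\Gamma(\frac12-i\nu)|^2=\pi/\cosh\pi\nu$, Eq. (20) gives $|a_+|^2=(1+e^{-2\pi\nu})[1+O(\varepsilon)]$. This proves Eq. (17).

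*Other values of $b$.* For $b_c+\delta\le\operatorname{Re}b<b_m$, take $x_L$ anywhere inside the cavity. Applying (b) at $x_2$ and $x_1$ gives, up to a phase,

$$\Psi_{\rm out}\simeq2e^{-\pi\nu}(wp)^{-1/2}\cos\Big(w\int_x^{x_1}p\,dx-\frac\pi4\Big).$$

Stirling's formula gives $\mathcal R=e^{i(2wJ-2\pi\mu)}[1+O(1/L)]$. Equations (16) and (17) follow as before.

The rest of the strip contains no modes. For $\operatorname{Re}b\le b_c-\delta$, the solution $\Psi_{\rm out}$ is a single travelling wave, so $a_-/a_+=O(1/L)$, which is incompatible with Eq. (18). For $\operatorname{Re}b>b_m$, it grows towards the throat with $|\Psi'/\Psi|\asymp L$, which is incompatible with Eq. (8).

## IV. SHADOW

A light ray with impact parameter $b$ obeys $dx/dt=\pm p$ and $d\phi/dt=bU$. Let $x_t$ be its outermost turning point, or zero if it crosses the throat, and set

$$\mathcal J(b)=\int_{x_t}^\infty(p-1)\,dx-x_t.$$

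The total angle swept by the ray is $\phi=-2\mathcal J'(b)$. Its travel time is $2\mathcal J+b\phi$, up to a constant independent of $b$.

Split the integral at $x_L$ and $x_R$ and use Eq. (12). Near $b_c$ this gives

$$\mathcal J=\begin{cases}H-\frac12(N\ln|N|-N),&b>b_c,\\ H+S-(N\ln|N|-N),&b<b_c,\end{cases} \tag{22}$$

where $H=F(\zeta(x_R),N)+\int_{x_R}^\infty(p-1)\,dx-x_R$ is holomorphic. The functions $N$ and $S$ that govern the waves have appeared in the lensing problem.

Differentiating, we find

$$\phi=\begin{cases}-\bar a(b)\ln(b/b_c-1)+c_+(b),&b>b_c,\\ -2\bar a(b)\ln(1-b/b_c)+c_-(b),&b<b_c.\end{cases} \tag{23}$$

With the holomorphic function $\mathcal G=\ln[N/(1-b/b_c)]$, the coefficients are $\bar a=-N'$, $c_+=-2H'-\bar a\mathcal G$ and $c_-=-2H'-2S'-2\bar a\mathcal G$. They are uniquely determined by $\phi$, because the logarithm is not meromorphic. Their values at $b_c$ give the strong-deflection constants of Refs. [17, 18], with $\bar a_c=\bar a(b_c)=1/(\lambda b_c)$.

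The function $H$ cancels in $c_--c_+$, so we can solve for the wave data:

$$N(b)=-\int_{b_c}^b\bar a\,db,\qquad 2S(b)=\tau-\int_{b_c}^b\left(c_--c_++\bar a\,\mathcal G\right)db. \tag{24}$$

The integration constant is $\tau=2S(b_c)=2\int_{x_0}^{x_+}p(x,b_c)\,dx$.

This constant is also an optical quantity. For each large value of $\phi$ there is one outer image at $b_{\rm out}>b_c$ and one inner image at $b_{\rm in}<b_c$, both exponentially close to $b_c$. Equations (22) and (23) give, as $\phi\to\infty$,

$$t_{\rm in}-t_{\rm out}\to\tau,\qquad \bar a_c\,\frac{(b_c-b_{\rm in})^2}{b_c\,(b_{\rm out}-b_c)}\to\Lambda\equiv\bar a_c\,e^{(c_--c_+)/\bar a_c}=\frac{e^{-2S'(b_c)/\bar a_c}}{b_c}, \tag{25}$$

with $c_\pm$ evaluated at $b_c$. The constant $\bar a_c$ is read from the factor $e^{-2\pi/\bar a_c}$ by which $b_{\rm out}-b_c$ shrinks per turn.

Placing the source and the observer at finite radii outside the photon sphere changes only $H$. It therefore leaves $\tau$ and $\Lambda$ unchanged. If $b_0<b_c$, the inner rays are reflected and one source produces both images. This is the case in the examples of Ref. [8] with $\omega=3/2$ and $a\le1.1$. If $b_0>b_c$, the inner image is that of a source at the mirror position across the throat.

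## V. RESULTS

### A. Quasinormal modes and echoes

Write $\mathcal R=e^{i\Theta}$. On the real axis,

$$\operatorname{Im}\Theta=\eta\equiv\tfrac12\ln(1+e^{2\pi\nu}),\qquad \operatorname{Re}\frac{d\Theta}{dw}=T\equiv\frac{dG}{dw}-\frac{d\nu}{dw}\operatorname{Re}\psi\left(\tfrac12-i\nu\right),$$

where $\psi$ is the digamma function. The quantity $T$ is the group delay of one round trip between the inner end of the cavity and the outer barrier.

**For large $L$, the QNMs of each symmetry in the strip (9) are simple, and are paired one to one with the roots of $\mathcal R=1$ at a distance $O(\varepsilon)$. Each mode $w=u-i\gamma$ satisfies**

$$\gamma=\frac{\ln\left(1+e^{2\pi\nu(u)}\right)}{2T(u)}\left[1+O(\ln^{-2}L)\right]. \tag{26}$$

A pair is allowed to straddle the boundary of the strip.

To prove this, first discard the region $|\operatorname{Re}\nu|\le1$, $\operatorname{Im}\nu\le-\frac14$. It contains all the poles of $\Gamma$, and $|\mathcal R|\ge cL^{1/4}$ there. By Eq. (16) it contains no modes.

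Elsewhere near $b_c$, Stirling's formula gives $\Theta'=\nu'\ln[L/(1+|\nu|)]+O(1)$, with primes now denoting $w$ derivatives and $\nu'=1/\lambda+O(\delta)$. Farther into the cavity, $\Theta'=2\int_{x_0}^{x_1}dx/p+O(1/L)$. For small $\delta$ these combine into

$$\operatorname{Re}\Theta'\asymp T_0\equiv\ln\Big(2+\frac{L}{1+|\nu|}\Big),\qquad\operatorname{Im}\Theta'=O(1),\qquad\Theta''=O\Big(\frac1{1+|\nu|}+\varepsilon\Big). \tag{27}$$

Suppose that $\mathcal R$ or $\mathcal R_{\rm ex}$ equals one at some point. On a circle about that point, with radius a large multiple of $\varepsilon/T_0$, Eqs. (16) and (27) give $|\mathcal R-1|>|\mathcal R_{\rm ex}-\mathcal R|$. By Rouché's theorem, each equation has exactly one simple solution inside. This proves the pairing.

For the lifetimes, integrate vertically from $u$ to the mode:

$$\int_0^\gamma\operatorname{Re}\Theta'(u-is)\,ds=\eta(u)+O(\varepsilon). \tag{28}$$

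Hence $\gamma\asymp\eta/T_0$ up to $O(\varepsilon)$, and $\gamma\le C$ forces $\nu(u)\le O(\ln L)$. If $|\nu|\le\sqrt L$, then $T_0\asymp\ln L$ and $\gamma/(1+|\nu|)=O(1/\ln L)$. If $\nu<-\sqrt L$, then $\gamma=O(\varepsilon)$. In both cases Eq. (27) shows that the left side of Eq. (28) is $\gamma T[1+O(\ln^{-2}L)]$. For $\nu\ge0$ we have $\eta\ge\frac12\ln2$, so Eq. (26) follows.

For $\nu<0$, the error $O(\varepsilon)$ can exceed $\eta$, and we use Eq. (17) instead. On a disc about $u$ whose radius is a large multiple of $1/T_0$, we have $|\mathcal R|\asymp1$. There $\mathcal R_{\rm ex}=e^{i\Theta_{\rm ex}}$ with $\Theta_{\rm ex}=\Theta+O(\varepsilon)$. Cauchy's estimate gives $\Theta_{\rm ex}'=\Theta'[1+O(\varepsilon)]$ on the disc of half the radius, which contains the mode.

By Eq. (17), $\operatorname{Im}\Theta_{\rm ex}(u)=\eta[1+O(\varepsilon)]$, while $\operatorname{Im}\Theta_{\rm ex}$ vanishes exactly at the mode. Repeating the integration with $\Theta_{\rm ex}$ completes the proof of Eq. (26).

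The modes can also be listed. Let $u_n$ be real, with $\operatorname{Re}\Theta(u_n)=2\pi n$ and $\nu(u_n)$ bounded above. Then $\eta/T\to0$, and Rouché's theorem gives a root of $\Theta=2\pi n$ within $2\eta/T$ of $u_n$. Since $\operatorname{Re}\Theta'>0$, the function $\Theta$ is injective in a thin rectangle around the real axis. There is thus one mode for each $n$, and consecutive modes are asymptotically $2\pi/T$ apart.

### B. Correspondence

*From the rings to the modes.* Equation (24) gives $N$ and $S$ near $b_c$ from optical data alone. The functions $N$ and $J$ are real analytic on $(b_c,b_m)$, except for $J$ at $b_0$, so analytic continuation gives them on the whole interval.

The exception occurs only when $b_c<b_0<b_m$. In that case, extend $U$ analytically to small negative $x$. The two branches of $J$ then differ by the integral of $p$ between the continued turning point and the throat. This is $(b_0-b)^{3/2}$ times a real analytic function. Just beyond $b_0$, therefore, $J$ is the real part of its continuation around that point.

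**The expansions (23) and the lag $\tau$ thus determine $\mathcal R$, and with it the frequencies and lifetimes of all the modes in the strip (9).**

Near the photon-sphere frequency no continuation is needed. For bounded $w-L/b_c$, we have $b-b_c=-\nu/(\bar a_cw)+O(L^{-2})$. Expanding $G$ and using Eq. (25) gives $G=w\tau+\nu\ln(\Lambda L)+O(\varepsilon)$. The same Rouché argument, now with $T_0\asymp\ln L$, places the modes within $O(1/L)$ of the roots of

$$\boxed{\ \Gamma\left(\tfrac12-i\nu\right)e^{-\pi\nu/2}\,(\Lambda L)^{i\nu}\,e^{iw\tau}=\sqrt{2\pi}\,e^{2\pi i\mu},\qquad\nu=\bar a_c\,(b_cw-L).\ } \tag{29}$$

This equation replaces Eq. (1). Besides the black-hole quantities $b_c$ and $\bar a_c$, it needs only the lag $\tau$ and the ring ratio $\Lambda$ of Eq. (25).

The frequencies (1) are the poles of the left side of Eq. (29). They are not modes: by Eq. (26), every mode in this window has $\gamma=O(1/\ln L)$. This is consistent with a black-hole-like signal before the first echo [23].

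At $w=L/b_c$, the round-trip delay and the damping of the nearest mode are

$$T=\tau+\lambda^{-1}\ln\left(4e^{\gamma_E}\Lambda L\right)+O(\varepsilon),\qquad\gamma\sim\frac{\ln2}{2T}, \tag{30}$$

where $\gamma_E$ is Euler's constant. Unlike the light-crossing estimate $2\Delta r^*$ used in Ref. [8], this delay grows with the multipole.

*From the modes to the rings.* Fix $b\in(b_c,b_m)$ with $b\ne b_0$, and take modes with $u/L\to1/b$. Let $\Delta u$ be their spacing within one symmetry class. Section V A gives

$$\frac{\ln\gamma}{2\pi u}\to N(b),\qquad\frac{\pi}{\Delta u}\to J-b\frac{dJ}{db}. \tag{31}$$

Since $J$ is continuous and vanishes as $b\to b_m$, the second limit determines $J$. We then know $N$ and $S$, and Eq. (24) returns $\bar a(b)$, $c_-(b)-c_+(b)$ and $\tau$. Hence two bounces with the same $b_c$ have the same limits (31) if and only if these three optical data agree.

The lag also counts the modes. Let $b_c<b_1<b_m$, with $b_0\notin[b_c,b_1]$. The number of modes of each symmetry with $L/b_1\le u\le L/b_c$ and $\gamma\le C$ is the increment of $\operatorname{Re}\Theta/2\pi$, namely

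$$\frac{L}{2\pi}\left[\frac{\tau}{b_c}-\frac{2J(b_1)}{b_1}\right]+O(1). \tag{32}$$

*Closed forms.* The relation between $S$ and $J$ gives

$$-2\,\frac{dJ}{db}=\bar a_c\ln\frac{\Lambda b_c}{\bar a_c(b-b_c)}+o(1),$$

where the left side equals $2\int d(1/\Sigma)/\sqrt{b^{-2}-U}$ over the cavity. For $\omega=1$, put $v=1/\Sigma-1/\Sigma_+$. Then $b_c^{-2}-U=v^2P(v)$, with

$$P=\bar a_c^{-2}+c_3v-\rho_0v^2,\qquad\bar a_c^{-2}=2-3M/\Sigma_+,\qquad c_3=2M-4\rho_0/\Sigma_+.$$

Splitting the integral at small $v$ makes both parts elementary. If $v_0$ is the value of $v$ at $x_0$, the result is

$$\Lambda=\frac{32\,b_c^2\,v_0^2}{\bar a_c\left[2+\bar a_c^2c_3v_0+2\bar a_c\sqrt{P(v_0)}\right]^2}. \tag{33}$$

When the inner rays are reflected, $P(v_0)=0$ and

$$\Lambda=\frac{8b_c^2}{\bar a_c^5\,M(M-\rho_0/\Sigma_+)}.$$

For $\rho_0=0$ and $2M<a<3M$, we find $\Lambda=216\,(y-1)^2/(y+1)^2$ with $y^2=\frac13+2M/a$. As a check, formally letting $a\to\infty$ gives the Schwarzschild lensing constant $216(7-4\sqrt3)$ of Ref. [17].

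### C. Modes of the throat

Now suppose that $U(x)<U(0)$ for all $x>0$, and that $\beta\equiv-U'(0^+)/U(0)=2h(a)/a^2$ is positive. This includes all bounces with $b_0<b_c$, as well as the horizonless $l_0<0$ example of Ref. [8].

Rays with $b<b_0$ cross the throat, so $b_0$ is the edge of the shadow. For $b>b_0$ the angle $\phi$ extends analytically through $b_0$. For $b<b_0$ we must subtract from this extension the contribution of the interval between the continued turning point and $x=0$. Since $p^2\simeq2(1-b/b_0)+\beta x$ there, we obtain

$$\phi=\phi(b_0)-s\sqrt{1-b/b_0}+O(b_0-b),\qquad s=\frac{4\sqrt2}{\beta b_0}. \tag{34}$$

The angle stays finite, so no Lyapunov exponent is associated with this edge.

To find the modes, rescale

$$x=(\beta L^2/b_0^2)^{-1/3}X,\qquad w=L/b_0+\tfrac12(\beta^2L/b_0)^{1/3}z_0,$$

with $z_0$ in a compact set. Equation (7) converges locally uniformly to $\Psi_{XX}+(X+z_0)\Psi=0$. The conditions (8) converge to Dirichlet and Neumann conditions.

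Consider the curve on which $\int_0^xp(x',b_0)\,dx'$ has a fixed small positive argument. It runs from the throat to infinity within the domain of analyticity. On it, $wp(x,b)$ differs from $(L/b_0)\,p(x,b_0)$ by a factor $1+O(1/|X|)+O(L^{-2/3})$. The WKB estimate (a) therefore applies to $\Psi_{\rm out}$ for all large $|X|$, uniformly in $L$, and keeps $\Psi_X/\Psi$ within a small fraction of $i\sqrt X$.

Normalize $\Psi_{\rm out}$ at one fixed large $|X|$ on the curve. Every limit of it is then recessive, and so is proportional to $\mathrm{Ai}\big(e^{-i\pi/3}(X+z_0)\big)$. By Hurwitz's theorem, the modes with $w-L/b_0=O(L^{1/3})$ are exactly

$$w_j=\frac1{b_0}\left[L-z_j\,e^{i\pi/3}\left(\frac{4L}{s^2}\right)^{1/3}\right]+o(L^{1/3}). \tag{35}$$

Here $-z_j$ are the zeros of $\mathrm{Ai}$ for antisymmetric modes and of $\mathrm{Ai}'$ for symmetric ones. These are the analogues of the creeping-wave resonances of a convex obstacle [24]. Equation (35) expresses them through the radius of the shadow and the strength of the cusp (34).

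## VI. CONCLUSION

The correspondence suggested in Ref. [8] exists, and we have given it explicitly. For a bounce with a cavity, the coefficient of the logarithm in the deflection angle determines the tunnelling exponent. The difference between inner and outer deflection, together with the lag between the two images, determines the cavity phase. These data fix the eikonal modes of bounded damping and can be recovered from them. Near the photon-sphere frequency the relation reduces to Eq. (29). When the throat forms the edge of the shadow, it carries the separate family (35).

The derivation of Eqs. (24), (26) and (29) uses only the shape of $U$, the analyticity and decay of $U$ and $V_0$, and a real boundary condition at the throat. It therefore also applies to scalar and electromagnetic test fields, and to smooth symmetric wormholes with the same properties, such as the Simpson–Visser wormhole with $2M<a<3M$.

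The results are asymptotic in $\ell$, and we have not tested their accuracy at low multipoles. The strip (9) excludes the thresholds $L/b_0$ and $L/b_m$, and Sec. V C treats the first only when the throat is the global maximum. Deep in the cavity the optical reconstruction involves analytic continuation, which is sensitive to errors in the data, whereas Eq. (29) does not. Polar perturbations, independent dynamics of the shell, and rotation remain to be studied.
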